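\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\toll}{toll}
\DeclareMathOperator{\val}{val}

\title{Approximating flows over time without approximating time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most optimization problems for flows over time can be solved in the time-expanded network, whose size is exponential in the input.
The known general approximation schemes shrink this network by rounding time, and pay with a longer time horizon.
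They give no guarantee for a fixed deadline, or for a network that changes over time.
We give an approximation scheme that leaves time exact.
It applies to any number of commodities with release times and deadlines, in networks whose capacities, transit times and costs vary over time and in which flow may wait at nodes.
In time polynomial in the input size and $1/\eps$, it finds a flow that meets all demands and time constraints, exceeds capacities by a factor of at most $1+\eps$, and costs at most $1+\eps$ times the optimum.
Unless $\mathrm{P}=\mathrm{NP}$, neither factor can be removed and waiting cannot be forbidden.
We obtain fully polynomial approximation schemes for maximum multicommodity and maximum concurrent flow over time with a fixed horizon, and for earliest arrival transshipments in time-varying networks.
We also obtain nearly optimal flows and tolls for users with scheduling costs, who may differ in origin, destination and preferences.
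\end{abstract}

\section{Introduction}\label{sec:intro}

Ford and Fulkerson~\cite{FF58,FF62} introduced \emph{flows over time} to describe networks in which movement is not instantaneous.
Each arc has a transit time, and a capacity that limits the rate at which flow may enter it.
A solution says how much enters each arc at each moment (see the survey~\cite{Sku09}).
They also supplied the basic general method for this model, the \emph{time-expanded network}, which contains a copy of every node for every time step.
It accommodates many commodities, costs, deadlines and data that change over time.
Its size, however, is proportional to the time horizon $T$, and thus exponential in the length of the input.

Time expansion can be avoided for some problems with one commodity and constant data, notably maximum flows~\cite{FF58} and quickest transshipments~\cite{HT00}.
Adding arc costs~\cite{KW04} or further commodities~\cite{HHS07} leads to NP-hard problems.
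For time-varying capacities there is a general duality theory~\cite{Phi90,KNS11}, and there are hardness results~\cite{BFW23}.
Polynomial algorithms are known in special cases, such as zero~\cite{Fle01} or uniform~\cite{CS26} transit times.

The main general approximation result is due to Fleischer and Skutella~\cite{FS07}.
They round transit times to a coarse unit, and so obtain a \emph{condensed} time-expanded network of polynomial size.
If the demands can be routed within horizon $T$, they route them within horizon $(1+\eps)T$, at no greater cost.
Gro{\ss} and Skutella~\cite{GS12} gave a scheme of this kind for flows that may not wait at nodes.
Such a guarantee is appropriate when time is the objective.
When time is a constraint, it can say very little.
A single arc of capacity $1$ and transit time $T-1$ delivers one unit by time $T$, and $1+\eps T$ units by time $(1+\eps)T$; a solution for the longer horizon may deliver nothing at all by time $T$.
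The same difficulty arises whenever a road closes or a connection must be caught.

\begin{problem}\label{prob:flow}
Can one compute, in polynomial time, a nearly optimal flow over time that observes every transit time, release time, deadline and closure exactly?
\end{problem}

We know of no earlier approximation scheme of this kind, even for maximizing the total flow of two commodities in a constant network, or the flow of one commodity under time-varying capacities.

A second question comes from transportation economics.
In the standard model of the morning commute~\cite{Vic69,ADL90}, users choose a route and a departure time.
They pay $\alpha$ per unit of time in the network, and a \emph{scheduling cost} of $\beta$ or $\gamma$ per unit of time that they arrive early or late.
Yang and Meng~\cite{YM98} computed optimal flows and tolls for this model by time expansion.
Frascaria and Olver~\cite{FO19} gave an exact combinatorial algorithm in continuous time, for identical users with one origin and one destination.
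It is built on successive shortest paths, of which there may be exponentially many~\cite{Zad73}.
Real commuters differ in where they travel, when they wish to arrive, and how they value time.

\begin{problem}\label{prob:tolls}
Can one compute, in polynomial time, a nearly optimal flow and supporting tolls for many different classes of users?
\end{problem}

\paragraph{An assumption on waiting.}
As in~\cite{FS07,FO19}, flow may wait at nodes.
Without this, Problem~\ref{prob:flow} has a negative answer: it is NP-hard to decide whether any flow at all can reach the sink (see Section~\ref{sec:further}).

\paragraph{Our results.}
We answer Problem~\ref{prob:flow} affirmatively.
Our main result, Theorem~\ref{thm:main}, concerns multicommodity flows with release times and deadlines, and with time-varying capacities, costs and first-in-first-out transit times.
In time polynomial in the input size and $1/\eps$, we find a flow that meets all demands and all time constraints exactly.
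It exceeds the capacities by a factor of at most $1+\eps$, and its cost is within a factor $1+\eps$ of the optimum.
Removing either factor is NP-hard.
The capacities need not be listed piece by piece, as long as their integrals can be computed.
Periodic traffic signals with exponentially many cycles in the horizon are allowed, for example.

In a constant network, slack in capacity is the weaker concession of the two.
Slowing a flow down by a factor $1+\eps$ converts it into slack in time, whereas the example above shows that there is no conversion in the other direction.

Scaling the flow down instead gives fully polynomial approximation schemes in the ordinary sense, with no constraint violated.
We obtain these for maximum multicommodity flow and maximum concurrent flow over time (Corollary~\ref{cor:max}).
For many sources and one sink, we compute a single flow that delivers a $1-\eps$ fraction of the largest possible amount by every time step (Corollary~\ref{cor:eat}).
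Hoppe and Tardos~\cite{HT94} achieved this for one source in a constant network.
For several sources, the earlier algorithms that we know of take exponential time in the worst case~\cite{BS09} or relax time~\cite{FS07,GKSS12}.

The algorithm also produces tolls, and these lead to an answer to Problem~\ref{prob:tolls} (Theorem~\ref{thm:sched}).
Each class may have its own origin, destination, desired arrival time and parameters $\alpha,\beta,\gamma$.
We compute a flow that respects the capacities and is within a factor $1+\eps$ of optimal.
Under our tolls, the amounts that individual users could save by deviating add up to at most $\eps$ times the optimal cost.
Here the running time is also polynomial in the ratios $\alpha/\beta$ and $\alpha/\gamma$, which are small constants in the usual calibrations.

\medskip
Our method does not discretize time coarsely in advance.
We run a multiplicative weights algorithm in the style of~\cite{PST95,GK07}, with a price for every arc at every moment.
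The obvious subroutine would look for a cheapest trip.
This does not give a polynomial algorithm, since the cheapest trip may pass through an interval that holds an exponentially small part of the demand.
We look instead for a cheap \emph{packet}: a route that can carry an inverse polynomial share of the demand in store-and-forward fashion.
Polynomially many packets suffice, and each adds only two new breakpoints per arc to the prices.

The difficulty is that a packet is slower than a single user, while we have no time to spare.
The key observation (Lemma~\ref{lem:barrier}) is that a user can overtake the packets only by entering an arc during certain intervals, which the search for a packet itself identifies.
These intervals have small total capacity, whatever the prices are.
We can therefore charge a prohibitive toll on them at almost no loss in the dual objective.

The search combines two known ideas: labels indexed by rounded cost, as in Hassin's scheme for restricted shortest paths~\cite{Has92}, and earliest arrival times in time-dependent networks~\cite{OR90}.
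Adaptive choice of time points is also the idea behind dynamic discretization discovery~\cite{BHMS17}, which comes without a polynomial bound.
Our running time is a polynomial of high degree, and we have not tried to reduce it.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the model and states the main theorem.
Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:opt} analyzes it.
Section~\ref{sec:tolls} treats scheduling costs and tolls.
Section~\ref{sec:further} derives the results for other objectives and discusses what cannot be improved.

\section{Model and preliminaries}\label{sec:prelim}

We write $[K]=\{1,\dots,K\}$.
A \emph{step function} has finitely many pieces, each an interval of the form $[a,b)$.

\paragraph{Networks.}
Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ arcs, possibly parallel, and let $T$ be a positive integer.
Each arc $e$ has a measurable \emph{capacity} $u_e:\R\to[0,U]$ that vanishes outside $[0,T)$.
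The amount that may enter $e$ during a set of times $S$ is
\[ \mu_e(S):=\int_S u_e(\theta)\,d\theta . \]
Flow that enters $e$ at time $\theta$ leaves it at time $\xi_e(\theta):=\theta+\tau_e(\theta)$, where $\tau_e(\theta)\ge0$ is the \emph{transit time}.
We assume that $\xi_e$ is nondecreasing (first in, first out).

\paragraph{Users and trips.}
There are $K$ \emph{classes} of infinitesimal users.
Class $k$ has a \emph{demand} $d_k>0$ and a finite nonempty list $O_k$ of \emph{options}.
An option $o$ specifies
\begin{itemize}
\item an origin $s_o$ and a destination $t_o\ne s_o$;
\item a release time $r_o\in[0,T]$ and a deadline $T_o$;
\item a fixed charge $g_o\ge0$, and for each arc a step function $c^o_e:[0,T)\to\R_+$ giving its cost.
\end{itemize}
Let $N=\sum_k|O_k|$.
An ordinary commodity is a class with one option.
Longer lists let users choose a destination, or pay for a later deadline.

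A \emph{trip} for option $o$ is an $s_o$-$t_o$-path $e_1,\dots,e_\ell$ with entry times $\theta_1,\dots,\theta_\ell\in[0,T)$ such that
\[ r_o\le\theta_1,\qquad \xi_{e_i}(\theta_i)\le\theta_{i+1}\quad(i<\ell),\qquad \xi_{e_\ell}(\theta_\ell)\le T_o . \]
Its cost is $g_o+\sum_i c^o_{e_i}(\theta_i)$.
Allowing walks would gain nothing, since a cycle can be replaced by waiting.

\paragraph{Flows over time.}
A \emph{flow} $f$ consists, for each class $k$, of a measure $f^k$ of total mass $d_k$ on the trips for the options in $O_k$.
We write $\cost(f)$ for the total cost of all users.
The flow has \emph{congestion at most $\lambda$} if, for every arc $e$ and measurable set $S$, the mass of users entering $e$ during $S$ is at most $\lambda\mu_e(S)$.
In that case users enter $e$ at some rate $f_e(\theta)\le\lambda u_e(\theta)$.
A flow of congestion at most $1$ is \emph{feasible}.
Let $\OPT$ be the infimum of the costs of feasible flows ($\infty$ if there are none).

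\paragraph{Tolls.}
\emph{Tolls} are step functions $\delta_e\ge0$.
The toll of a trip is $\sum_i\delta_{e_i}(\theta_i)$.
Let $C_k(\delta)$ be the infimum of cost plus toll over all trips of class $k$, regardless of capacities, and put
\[ \val(\delta):=\sum_k d_kC_k(\delta)-\sum_e\int\delta_e\,d\mu_e . \]
This is the dual objective, and $\val(\delta)\le\OPT$ (Lemma~\ref{lem:weak}).

\paragraph{The input.}
All numbers are rational and given in binary, and the options are listed explicitly.
About capacities and transit times we assume only that $U$ is given, and that for rational $\theta$ the numbers $\mu_e([0,\theta))$ and $\tau_e(\theta)$ are rational and can be computed in polynomial time.

An instance is \emph{integral} if the capacities are explicit step functions with integer values, the transit times are constant integers, and all breakpoints, release times and deadlines are integers.
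This is the classical setting.
Averaging over unit intervals and decomposing into paths shows that our definition then agrees with the usual one, in terms of arc rates or of static flows in the time-expanded network (see~\cite{Sku09}).

\begin{theorem}\label{thm:main}
There is an algorithm that, given an instance and $\eps\in(0,1]$, runs in time polynomial in the size of the instance and in $1/\eps$, and either correctly reports that no feasible flow exists, or returns a flow $f$ of congestion at most $1+\eps$ and tolls $\delta$ such that
\[ \cost(f)\le(1+\eps)\val(\delta)\le(1+\eps)\OPT . \]
The tolls and the ratios $f_e/u_e$ are given by step functions with polynomially many pieces.
\end{theorem}

\section{A combinatorial algorithm}\label{sec:alg}

In this section we fix a \emph{budget} $B>0$.
The algorithm will return either a nearly feasible flow whose cost is not much more than $B$, or tolls with $\val(\delta)>B$.
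The right budget is found later by bisection.

\paragraph{Parameters.}
Assume that $1/\eps$ is an integer and $\eps\le1/4$.
Define
\[ L:=\frac{3nK}{\eps},\qquad \sigma_k:=\frac{\eps d_k}{6mNL^2},\qquad W:=\sum_k\frac{d_k}{\sigma_k}=\frac{6KmNL^2}{\eps}. \]
Choose a rational $h>0$ of polynomial length such that $Uh\le\min_k\sigma_k$, and such that $T$ and all breakpoints of the cost functions are multiples of $h$.
We call the multiples of $h$ \emph{grid points}, and the intervals $[ih,(i+1)h)$ \emph{cells}.
The grid is exponentially fine and is never listed; it serves only to control the lengths of numbers.

The values of $\mu_e([0,\cdot))$ at grid points have polynomial length.
So we can fix $\mu_{\min}\in(0,1]$, of polynomial length, such that on each arc every cell has capacity $0$ or at least $\mu_{\min}$.
Put $\Phi_0:=1+mUT$, and let $R$ be a polynomially bounded positive integer with
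\[ R\ge\frac{W}{\eps^2}\ln\frac{\Phi_0}{\mu_{\min}} . \]
None of these parameters depends on $B$.

\paragraph{Packets.}
A \emph{packet of size $\sigma$} for option $o$ is an $s_o$-$t_o$-path $e_1,\dots,e_\ell$ together with sets $S_1,\dots,S_\ell\subseteq[0,T)$, each a union of cells, such that $\mu_{e_i}(S_i)\ge\sigma$ for all $i$ and
\[ r_o\le\inf S_1,\qquad \xi_{e_i}(\sup S_i)\le\inf S_{i+1}\quad(i<\ell),\qquad \xi_{e_\ell}(\sup S_\ell)\le T_o . \]
Since the exit times are nondecreasing, every choice of entry times $\theta_i\in S_i$ gives a trip.
To \emph{send an amount $d$ along the packet}, we let a mass $d$ of users draw each $\theta_i$ independently from $S_i$, with density proportional to $u_{e_i}$.
They enter $e_i$ during $S_i$ at rate
\begin{equation}\label{eq:rate}
 \frac{d}{\mu_{e_i}(S_i)}\,u_{e_i}(\theta)\le\frac d\sigma\,u_{e_i}(\theta).
\end{equation}
Given prices $w_e:[0,T)\to\R_+$, the \emph{price} of the packet is $\sum_i\sup_{\theta\in S_i}w_{e_i}(\theta)$.

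\paragraph{Searching for a packet.}
The search takes an option $o$, prices $w_e$ that are constant on cells, a unit of price $\eta>0$, and a size $\sigma\ge Uh$.
It returns an integer $p\in[L+1]$ and a set $X_e\subseteq[0,T)$ for each arc.

We compute labels $a_v(q)$ for $v\in V$ and $q=0,\dots,L$.
Informally, $a_v(q)$ is a time by which an entire packet can be at $v$, having paid at most $q\eta$.
Set $a_{s_o}(q)=r_o$ for all $q$, and $a_v(0)=\infty$ for $v\ne s_o$.
Start with $X_e=\emptyset$.
In stage $q=1,\dots,L$, perform the following \emph{scan} for every arc $e=vv'$ and every $j\in[q]$ with $a_v(q-j)<\infty$.
\begin{enumerate}
\item[(a)] Let $a$ be the first grid point at or after $a_v(q-j)$, and let
\[ Y=\{\theta\in[a,T): w_e(\theta)\le j\eta\}. \]
\item[(b)] If $\mu_e(Y)\ge\sigma$, let $b$ be the first grid point with $\mu_e(Y\cap[0,b))\ge\sigma$. Put $S=Y\cap[0,b)$, and \emph{offer} the time $\xi_e(b)$ to $v'$. Otherwise put $S=Y$ and make no offer.
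\item[(c)] In both cases, add $S$ and $[a-h,a)\cap[0,T)$ to $X_e$.
\end{enumerate}
For $v'\ne s_o$, the label $a_{v'}(q)$ is the smallest offer that $v'$ receives in stage $q$, or $\infty$ if it receives none.
Finally, $p$ is the least $q$ with $a_{t_o}(q)\le T_o$, or $L+1$ if there is no such $q$.

\begin{lemma}\label{lem:packet}
If $p\le L$, the search yields a packet of size $\sigma$ and price at most $p\eta$.
Each of its sets $S_i$ is a union of intervals whose endpoints, with at most two exceptions, are breakpoints of $w_{e_i}$.
\end{lemma}
\begin{proof}
Starting from $a_{t_o}(p)$, follow the smallest offers backwards.
The stage decreases at every step, and only $s_o$ has a finite label at stage $0$, so we reach $s_o$.
This gives a walk with one set $S$ for each of its arcs.
Each set lies between the label from which its scan started and the point $b$ of that scan, so the timing conditions of a packet hold.
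The values $j$ along the walk sum to at most $p$, and $w_e\le j\eta$ on $S$.
Deleting cycles from the walk preserves the timing conditions, because $\xi_e(\theta)\ge\theta$, and does not raise the price.
The two exceptional endpoints are $a$ and $b$.
\end{proof}

\paragraph{The main loop.}
We maintain a weight $y_0$ for the budget, and a step function $y_e$ on $[0,T)$ for each arc.
All are initially equal to $1$.
Repeat the following \emph{round} $R$ times.
\begin{enumerate}
\item Put $\Phi=y_0+\sum_e\int y_e\,d\mu_e$ and $z=(y_0+\eps\Phi)/B$.
\item For each class $k$ and option $o\in O_k$, run the search with
\[ w_e=z\,c^o_e+y_e,\qquad \eta=\eta_k:=\frac{\eps\Phi}{nKd_k},\qquad \sigma=\sigma_k, \]
and call the results $p_o$ and $X^o_e$. Put
\[ P_k=\min\Bigl\{\frac{2\Phi}{d_k},\ \min_{o\in O_k}\bigl(z g_o+(p_o-n)\eta_k\bigr)\Bigr\}. \]
\item If $\sum_kd_kP_k>(1+2\eps)\Phi$, stop and return the tolls
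\begin{equation}\label{eq:tolls}
 \delta_e=\frac1z\Bigl(y_e+\sum_k\sum_{o\in O_k}\frac{2\Phi}{d_k}\ind_{X^o_e}\Bigr).
\end{equation}
\item Otherwise, for each $k$ take an option attaining $P_k$, and send the whole demand $d_k$ along its packet.
By~\eqref{eq:rate}, the resulting flow enters $e$ at rate $\lambda_e(\theta)u_e(\theta)$, where $\lambda_e$ is a step function that is constant on cells.
Let $\lambda_0$ be the cost of this flow divided by $B$.
Multiply $y_0$ by $1+\eps\lambda_0/W$, and $y_e(\theta)$ by $1+\eps\lambda_e(\theta)/W$.
\end{enumerate}
If all $R$ rounds are completed, return the average of the $R$ flows.

\paragraph{Feasibility.}
We must check that the packets used in step 4 exist.
The returned flow then meets every demand and every time constraint by construction.

\begin{lemma}\label{lem:round}
Whenever step 4 is reached, each $P_k$ is attained by an option $o$ with $p_o\le L$.
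Moreover $\lambda_0\le W$, $\lambda_e\le W$ for every arc, and
\begin{equation}\label{eq:round}
 y_0\lambda_0+\sum_e\int y_e\lambda_e\,d\mu_e\le(1+3\eps)\Phi .
\end{equation}
\end{lemma}
\begin{proof}
Note that $d_kn\eta_k=\eps\Phi/K$ and $d_kL\eta_k=3\Phi$.
Every class has $d_kP_k\ge-\eps\Phi/K$.
As the test in step 3 failed, every class also has $d_kP_k\le(1+3\eps)\Phi<2\Phi$.
Hence $P_k$ is attained by an option $o$, and $(p_o-n)\eta_k<2\Phi/d_k$.
This excludes $p_o=L+1$.

A path uses each arc at most once, so~\eqref{eq:rate} gives $\lambda_e\le\sum_kd_k/\sigma_k=W$.
By Lemma~\ref{lem:packet}, for every user of class $k$, the sum of $z$ times her cost and the weights $y_e$ along her trip is at most $zg_o+p_o\eta_k=P_k+n\eta_k$.
Summing over all users, and using $zB=y_0+\eps\Phi$, we get
\[ (y_0+\eps\Phi)\lambda_0+\sum_e\int y_e\lambda_e\,d\mu_e\le\sum_kd_kP_k+\eps\Phi\le(1+3\eps)\Phi . \]
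This implies both~\eqref{eq:round} and $\lambda_0\le(1+3\eps)/\eps\le W$.
\end{proof}

\section{Near-optimality}\label{sec:opt}

We now show that both possible outputs of the main loop have the promised quality, and then prove Theorem~\ref{thm:main}.

\subsection{Duality-based certificates}

We need only weak duality.
We state it as an identity, whose terms will be interpreted in Section~\ref{sec:tolls}.

\begin{lemma}\label{lem:weak}
For every feasible flow $f$ and all tolls $\delta$,
\begin{equation}\label{eq:gap}
 \cost(f)-\val(\delta)=\sum_k\int\bigl(\cost+\toll-C_k(\delta)\bigr)\,df^k+\sum_e\int\delta_e(\theta)\bigl(u_e(\theta)-f_e(\theta)\bigr)\,d\theta .
\end{equation}
In particular, $\val(\delta)\le\OPT$.
\end{lemma}
\begin{proof}
The total toll paid by the users equals $\sum_e\int\delta_ef_e\,d\theta$, which gives the identity.
Both integrands are nonnegative.
\end{proof}

\subsection{The tolls}

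The next lemma compares packets with individual trips.
Its bound on the capacity of $X_e$ does not depend on the prices, and in particular not on how many pieces they have.
This is what allows the packet size to be fixed before the number of rounds.

\begin{lemma}\label{lem:barrier}
The output of the search satisfies $\mu_e(X_e)\le3L^2\sigma$ for every arc $e$.
Every trip for $o$ with $\theta_i\notin X_{e_i}$ for all $i$ satisfies
\[ \sum_iw_{e_i}(\theta_i)\ge(p-n)\eta . \]
\end{lemma}
\begin{proof}
A cell has capacity at most $Uh\le\sigma$.
So each scan has $\mu_e(S)\le2\sigma$, and adds capacity at most $3\sigma$ to $X_e$.
An arc is scanned at most $L^2$ times.

Now take a trip as in the statement, with nodes $s_o=v_0,\dots,v_\ell=t_o$.
Let $j_i=\max\{1,\lceil w_{e_i}(\theta_i)/\eta\rceil\}$ and $q_i=j_1+\dots+j_i$, with $q_0=0$.
We claim that the user never overtakes the labels:
\begin{equation}\label{eq:behind}
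 a_{v_i}(q_i)\le\xi_{e_i}(\theta_i)\qquad\text{whenever } i\ge1 \text{ and } q_i\le L .
\end{equation}
We have $\theta_i\ge a_{v_{i-1}}(q_{i-1})$: for $i=1$ this says $\theta_1\ge r_o$, and for $i>1$ it follows by induction.
Hence the scan of $e_i$ with $j=j_i$ is performed in stage $q_i$.
Consider its $a$, $Y$ and $S$.
Since $\theta_i>a-h$ and $\theta_i\notin X_{e_i}$, we have $\theta_i\ge a$.
Since also $w_{e_i}(\theta_i)\le j_i\eta$, we have $\theta_i\in Y$.
But $\theta_i\notin S$, again because $\theta_i\notin X_{e_i}$.
So $S\ne Y$, the scan made an offer, and $\theta_i\ge b$.
As $v_i\ne s_o$, it follows that $a_{v_i}(q_i)\le\xi_{e_i}(b)\le\xi_{e_i}(\theta_i)$.
This proves~\eqref{eq:behind}.

If $q_\ell\le L$, then~\eqref{eq:behind} gives $a_{t_o}(q_\ell)\le T_o$, so $q_\ell\ge p$.
If $q_\ell>L$, then $q_\ell\ge p$ trivially.
Finally, $q_\ell\le\ell+\sum_iw_{e_i}(\theta_i)/\eta$ and $\ell<n$.
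\end{proof}

\begin{lemma}\label{lem:tolls}
If the main loop returns tolls $\delta$, then $\val(\delta)>B$.
\end{lemma}
\begin{proof}
Consider a trip for an option $o\in O_k$, in the round in which the loop stops.
If it enters some arc $e$ during $X^o_e$, then $z$ times its toll is at least $2\Phi/d_k\ge P_k$.
If not, then by Lemma~\ref{lem:barrier}, $z$ times its cost plus toll is at least $zg_o+(p_o-n)\eta_k\ge P_k$.
Thus $zC_k(\delta)\ge P_k$.
On the other hand, by~\eqref{eq:tolls}, Lemma~\ref{lem:barrier} and the choice of $\sigma_k$,
\[ z\sum_e\int\delta_e\,d\mu_e\le\Phi-y_0+\sum_k|O_k|\cdot\frac{2\Phi}{d_k}\cdot3mL^2\sigma_k=(1+\eps)\Phi-y_0 . \]
The test in step 3 now gives $z\val(\delta)>(1+2\eps)\Phi-(1+\eps)\Phi+y_0=zB$.
\end{proof}

\subsection{The flow}

This part is the standard analysis of multiplicative weights.
There are exponentially many cells, but only the logarithm of $\Phi_0/\mu_{\min}$ enters the number of rounds.

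\begin{lemma}\label{lem:flow}
If the main loop returns a flow, then its congestion is at most $1+6\eps$ and its cost is at most $(1+6\eps)B$.
\end{lemma}
\begin{proof}
Initially $\Phi\le\Phi_0$.
By~\eqref{eq:round}, a round multiplies $\Phi$ by at most $1+\eps(1+3\eps)/W$.
So at the end $\Phi\le\Phi_0\exp(R\eps(1+3\eps)/W)$.

Fix an arc $e$ and a cell of positive capacity, and let $\bar\lambda$ be the average over the rounds of the value of $\lambda_e$ on this cell.
We have $1+\eps x\ge(1+\eps)^x$ for $x\in[0,1]$, and $\lambda_e\le W$ in every round.
So the final value of $y_e$ on the cell is at least $(1+\eps)^{R\bar\lambda/W}$, and at the end $\Phi\ge\mu_{\min}(1+\eps)^{R\bar\lambda/W}$.
Comparing the two bounds,
\[ \bar\lambda\ln(1+\eps)\le\eps(1+3\eps)+\frac WR\ln\frac{\Phi_0}{\mu_{\min}}\le\eps(1+4\eps). \]
Since $\ln(1+\eps)\ge\eps/(1+\eps)$, we obtain $\bar\lambda\le(1+\eps)(1+4\eps)\le1+6\eps$.
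Cells of zero capacity receive no flow.
The same argument bounds the average of $\lambda_0$, because $\Phi\ge y_0\ge\mu_{\min}y_0$.
\end{proof}

\subsection{Running time and the choice of budget}

\begin{lemma}\label{lem:time}
The main loop runs in time polynomial in the size of the instance, the length of $B$, and $1/\eps$.
\end{lemma}
\begin{proof}
The numbers $L$, $W$ and $R$ are polynomially bounded.
By Lemma~\ref{lem:packet}, a round adds to $y_e$ at most $2K$ breakpoints other than those of the cost functions.
So all step functions have polynomially many pieces throughout.
A round consists of at most $NmL^2$ scans.
In a scan, $Y$ is a union of polynomially many intervals, and $b$ is found by binary search over the grid.

It remains to bound the lengths of the numbers.
All endpoints of intervals lie on the fixed grid.
Each finite label is $r_o$ or a value of some $\xi_e$ at a grid point.
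The capacity and cost of a union of polynomially many grid intervals have polynomial length.
Hence so do $\lambda_0$ and the values of $\lambda_e$, with a bound that does not involve the current weights.
Each weight is a product of at most $R$ factors formed from these numbers.
All other quantities are obtained from the weights by expressions of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B^+$ be a number of polynomial length that exceeds the cost of every flow.
If the main loop with budget $B^+$ returns tolls, then no feasible flow exists, by Lemmas~\ref{lem:weak} and~\ref{lem:tolls}.
So assume that it returns a flow.

Let $c_{\min}$ be the least positive value of any charge $g_o$ or cost function $c^o_e$ (or $1$ if there is none).
The flow sent in one round has cost either $0$ or at least $c_0:=c_{\min}\mu_{\min}\min_kd_k/\Phi_0$.
Indeed, a positive cost comes from a positive charge, or from a cell of positive capacity and positive cost within a set $S_i$, and $\mu_{e_i}(S_i)\le\Phi_0$.
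Run the main loop with budget $B^-=c_0/(3R)$.
If it returns a flow, that flow costs less than $c_0/R$ by Lemma~\ref{lem:flow}, and therefore costs $0$.
We return it together with $\delta=0$.

Otherwise we have a budget that gave tolls and a budget that gave a flow.
Bisection maintains such a pair $B,B'$, and after polynomially many steps $B'\le(1+\eps)B$.
The corresponding tolls $\delta$ and flow $f$ satisfy
\[ \cost(f)\le(1+6\eps)B'\le(1+9\eps)\val(\delta), \]
and $f$ has congestion at most $1+6\eps$.
Running everything with $1/\lceil9/\eps\rceil$ in place of $\eps$ proves the theorem.
\end{proof}

\section{Scheduling costs and tolls}\label{sec:tolls}

We turn to the model of~\cite{FO19}, with many classes of users.
Capacities $u_e>0$ and transit times $\tau_e$ are now constant, and the time axis is all of $\R$.
Class $k$ has a demand $d_k$, an origin $s_k$, and a destination $t_k\ne s_k$ reachable from $s_k$.
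It has a desired arrival time $\theta^*_k$, and parameters $0<\beta_k\le\alpha_k$ and $\gamma_k>0$.
A trip that enters its first arc at time $\theta_k^*+a$ and leaves its last arc at time $\theta_k^*+b$ costs
\[ g_k(a,b):=\alpha_k(b-a)+\max\{-\beta_kb,\ \gamma_kb\}, \]
plus, if desired, constant costs $c^k_e\ge0$ for its arcs.
In particular, time spent waiting on the way is paid for.
Flows, $C_k(\delta)$ and $\val(\delta)$ are defined as before, with tolls of bounded support, and Lemma~\ref{lem:weak} still holds.
Let $\kappa=\lceil\max_k\alpha_k/\min\{\beta_k,\gamma_k\}\rceil$.

\begin{theorem}\label{thm:sched}
In time polynomial in the size of the instance, $\kappa$ and $1/\eps$, one can compute a feasible flow $f$ and tolls $\delta$ with $\cost(f)\le(1+\eps)\val(\delta)$.
\end{theorem}

Thus $\cost(f)\le(1+\eps)\OPT$, and the two sums on the right of~\eqref{eq:gap} total at most $\eps\OPT$.
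The first sum is what the users could save, each on her own, by changing route, departure time and stops, even if she met no other traffic.
The second is the value, at these tolls, of the capacity left unused.
So $f$ is an approximate equilibrium under $\delta$, with error measured in aggregate, and the tolls fall almost entirely on capacity that is in use.
For the exact solution of~\cite{FO19} both sums are zero.
(With several origins and destinations, the Vickrey queueing model behaves differently: its optimum need not be implementable by tolls~\cite{GHS25}.)

\begin{proof}[Proof of Theorem~\ref{thm:sched}]
We work with a small $\eps\le1/(100K)$, and prove the bound with $1+O(K\eps)$ in place of $1+\eps$; this suffices.
On $\{a\le b\}$, the function $g_k$ is positively homogeneous, nonincreasing in $a$, and nondecreasing in $b$ (because $\beta_k\le\alpha_k$).
It also satisfies
\begin{equation}\label{eq:coercive}
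 g_k(a,b)\ge\frac{\alpha_k}{\kappa}\bigl(b-a+|b|\bigr)\ge\frac{\alpha_k}{\kappa}\max\{|a|,|b|\}.
\end{equation}

\emph{Crude bounds.}
Let $\bar u=\sum_eu_e$.
In a feasible flow, at most half of class $1$ departs within $d_1/(4\bar u)$ of $\theta_1^*$.
So~\eqref{eq:coercive} gives $\OPT\ge B_{\rm lo}:=\alpha_1d_1^2/(8\kappa\bar u)$.
Serving the classes one after another, each along a single path, gives a feasible flow $\hat f$ for the \emph{doubled} demands $2d_k$.
Its cost $B_{\rm hi}\ge\OPT$ and all its times have polynomial length.

\emph{Options.}
Choose $x_0>0$ such that the numbers $\zeta_k:=(2\alpha_k+\gamma_k)x_0$ satisfy $\sum_kd_k\zeta_k\le\eps B_{\rm lo}$.
Let $\Gamma$ consist of $0$ and the points $\pm x_0(1+\eps/\kappa)^i$, $i=0,\dots,I$, and let $H=\max\Gamma$.
Call a trip of class $k$ \emph{in range} if it departs and arrives within $H$ of $\theta_k^*$.
Take $I$ large enough that all trips of $\hat f$ are in range and $H\ge3\kappa B_{\rm hi}/(\alpha_kd_k)$ for all $k$.
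A polynomially bounded $I$ suffices.

Form an instance of Section~\ref{sec:prelim} on a horizon whose interior contains all the intervals $[\theta_k^*-H,\theta_k^*+H]$, translating time as needed.
For each pair $a'\le b'$ in $\Gamma$, class $k$ gets an option from $s_k$ to $t_k$ with release time $\theta^*_k+a'$, deadline $\theta^*_k+b'$, charge $g_k(a',b')$ and arc costs $c^k_e$.
We write $\cost'$, $C'_k$ and $\val'$ for the quantities of this instance.

By monotonicity of $g_k$, every trip of the new instance has $\cost\le\cost'$.
Conversely, take a trip in range, with times $a\le b$.
Round $a$ down to $a'\in\Gamma$ and $b$ up to $b'\in\Gamma$.
Then $a-a'\le\eps|a|/\kappa+x_0$ and $b'-b\le\eps|b|/\kappa+x_0$.
The scheduling cost increases only if $b\ge0$, and then by $\gamma_k(b'-b)\le\eps g_k(a,b)+\gamma_kx_0$.
Together with~\eqref{eq:coercive}, this shows that the trip has an option for which
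\begin{equation}\label{eq:option}
 \cost'\le(1+3\eps)\cost+\zeta_k .
\end{equation}
In particular the new instance is feasible.
Theorem~\ref{thm:main} returns a flow $f'$ of congestion at most $1+\eps$, and tolls $\delta'$, with $\cost'(f')\le(1+\eps)\val'(\delta')$.

\emph{The tolls.}
By~\eqref{eq:option}, $\hat f$ has cost at most $3B_{\rm hi}$ in the new instance.
Lemma~\ref{lem:weak}, applied with the doubled demands, gives
\[ 2\sum_kd_kC'_k(\delta')-\sum_e\int\delta'_e\,d\mu_e\le3B_{\rm hi}. \]
Subtracting $\val'(\delta')\ge0$ yields $\sum_kd_kC'_k(\delta')\le3B_{\rm hi}$.
By~\eqref{eq:coercive} and the choice of $H$, a trip of class $k$ that is out of range therefore costs at least $C'_k(\delta')$, even without tolls.
Let $\delta=\delta'/(1+3\eps)$, extended by zero outside the horizon.
Using~\eqref{eq:option} for the trips in range, we get $(1+3\eps)C_k(\delta)\ge C'_k(\delta')-\zeta_k$.
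Hence
\begin{equation}\label{eq:bicriteria}
 \cost(f')\le(1+\eps)\val'(\delta')\le(1+\eps)\bigl((1+3\eps)\val(\delta)+\eps B_{\rm lo}\bigr).
\end{equation}

\emph{Restoring the capacities.}
Define $f''$ from $f'$ by stretching each class about its own desired arrival time: every entry time $\theta$ of a user of class $k$ becomes $\theta_k^*+4K(\theta-\theta_k^*)$.
Gaps between entry times only grow, so trips remain trips.
A trip with times $(a,b)$ now departs at $4Ka$ and arrives no later than $4Kb$, so its cost grows by a factor of at most $4K$.
Each class enters arc $e$ at rate at most $(1+\eps)u_e/(4K)$, so $f''$ has congestion at most $1/2$.

Let $f=(1-2\eps)f'+2\eps f''$.
Its congestion is at most $(1-2\eps)(1+\eps)+\eps\le1$, and $\cost(f)\le(1+8K\eps)\cost(f')$.
Since $f$ is feasible, $B_{\rm lo}\le\cost(f)$.
Substituting in~\eqref{eq:bicriteria} and rearranging gives $\cost(f)\le(1+O(K\eps))\val(\delta)$.
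\end{proof}

\section{Other objectives, and limits}\label{sec:further}

\paragraph{Maximum flows.}
Suppose we are given $K$ commodities, each with its own origin, destination, release time and deadline.
The \emph{maximum multicommodity flow} problem asks for a feasible flow of largest total amount.
The \emph{maximum concurrent flow} problem asks for the largest $\omega$ such that the demands $\omega d_k$ can be routed.
In either problem we may also impose a positive budget $B$ on the total cost.

\begin{corollary}\label{cor:max}
On integral instances, both problems have a fully pol\-y\-no\-mi\-al-time approximation scheme.
The flow returned violates no capacity, time or budget constraint.
\end{corollary}
\begin{proof}
To test a value $\omega$, apply Theorem~\ref{thm:main}.
For the first problem use one class of demand $\omega$, whose options are the commodities.
For the second use $K$ classes with demands $\omega d_k$.
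Say that $\omega$ \emph{passes} if a flow of cost at most $(1+\eps)B$ is returned (or any flow, if there is no budget).
Every attainable $\omega$ passes.
If $\omega$ passes, dividing the flow by $1+\eps$ attains $\omega/(1+\eps)$.

If the optimum is positive, then each class has a path of capacity at least $1$ in the time-expanded network.
So the optimum is either $0$ or lies between two computable positive bounds of polynomial length.
Bisection therefore finds a value that passes and is at least the optimum divided by $1+\eps$, or shows that the optimum is $0$.
We attain the optimum up to a factor $(1+\eps)^2$.
\end{proof}

\paragraph{Earliest arrival transshipments.}
Now consider an integral network with a single sink, and several sources with integer supplies available from time $0$.
Let $A(\theta)$ be the largest amount that can reach the sink by time $\theta$.

\begin{corollary}\label{cor:eat}
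In time polynomial in the size of the instance and $1/\eps$, one can compute a flow that respects the capacities and supplies, and delivers at least $(1-\eps)A(\theta)$ by time $\theta$ for every integer $\theta\in[0,T]$.
\end{corollary}
\begin{proof}
Add a common origin.
Join it to each source by an arc of transit time $0$ that is open during $[-1,0)$, with capacity equal to the supply.
(Translating time puts this in the form of Section~\ref{sec:prelim}.)
At integer times $A$ is integer-valued.
Moreover, one feasible flow attains $A$ at all integer times: take a lexicographically maximum flow in the time-expanded network~\cite{Min73}.

Let $v_{-1}=0$ and $v_i=(1+\eps)^i$, for $i=0,1,\dots$ until $v_i$ exceeds the total supply.
For each $i\ge0$ apply Theorem~\ref{thm:main} to the single demand $v_i$.
Discard $i$ if it reports infeasibility for the deadline $T$.
Otherwise, find by binary search an integer $T_i\in[T]$ such that it returns a flow for the deadline $T_i$ and reports infeasibility for $T_i-1$.
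Then
\[ A(T_i)\ge\frac{v_i}{1+\eps}\qquad\text{and}\qquad A(T_i-1)<v_i . \]
Create a class with demand $(v_i-v_{i-1})/(1+\eps)$ and deadline $T_i$ for each remaining $i$.
By the first inequality, the classes with deadline at most $\theta$ have total demand at most $A(\theta)$.
So this instance is feasible: assign the users of the lexicographically maximum flow to the classes in order of deadlines.
Apply Theorem~\ref{thm:main}, and divide the resulting flow by $1+\eps$.

Let $\theta$ be an integer with $A(\theta)\ge1$, and let $i$ be largest with $v_i\le A(\theta)$.
None of the indices $0,\dots,i$ was discarded, and by the second inequality all their deadlines are at most $\theta$.
So our flow delivers at least $v_i/(1+\eps)^2\ge A(\theta)/(1+\eps)^3$ by time $\theta$.
Rescaling $\eps$ completes the proof.
\end{proof}

\paragraph{What cannot be improved.}
Unless $\mathrm{P}=\mathrm{NP}$, each concession in Theorem~\ref{thm:main} is necessary, already for integral instances.
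The reasons are known, and we recall them briefly.
\begin{itemize}
\item \emph{Capacities.} Deciding whether a feasible multicommodity flow over time exists is NP-hard~\cite{HHS07}.
\item \emph{Costs.} Take unit capacities, one unit of demand, release time $0$ and deadline $D+1$.
Whatever congestion $\lambda\ge1$ is allowed, the minimum cost is that of a cheapest path of transit time at most $D$.
This is the NP-hard restricted shortest path problem (cf.~\cite{KW04}).
For the same reason, the running time cannot be polynomial in $\log(1/\eps)$.
\item \emph{Waiting.} Take a chain of pairs of parallel arcs, with integer transit times $0$ and $x_i$.
Put before it an arc that is open only during $[0,1)$, and after it one that is open only during $[x,x+1)$, both of transit time $0$.
Flow can pass without waiting if and only if some of the $x_i$ sum to $x$ (see~\cite{BFW23,CS26} for such reductions).
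\end{itemize}

Some questions remain.
For one commodity in a constant network, feasibility can be decided in polynomial time, so there the factor on the capacities might be avoidable while the cost is still approximated.
We also do not know whether the dependence on $\kappa$ in Theorem~\ref{thm:sched} can be removed, or whether its aggregate equilibrium guarantee can be made to hold for every user.

\end{document}
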